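\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\def\R{\mathbb R}
\def\one{\mathbf 1}

\begin{document}

\title[The local form of Hall's conjecture]{A Short Proof of the Local Form of \\ Hall's Conjecture on Random Triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hall conjectured that, among convex bodies, the ball gives the largest probability that three independent uniform points form an acute triangle. Khan proved that the disk is a strict local maximum in the Hausdorff metric, using H\"older estimates for the second variation along a homotopy. We give a short proof which needs neither the homotopy nor the estimates. The mass of acute triangles is a cubic polynomial in the indicator function of the body, and the only regularity needed to expand it about the disk is the continuity of one kernel. With one further computation, done by hand, the argument proves the same theorem in every dimension.
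\end{abstract}

\maketitle

\section{Which region produces the most acute triangles?}

Choose three points independently and uniformly from a region $S$, and let $p(S)$ be the probability that they are the vertices of an acute triangle. Questions of this kind go back to Woolhouse and Lewis Carroll; see \cite{ES} for the history. For the unit disk $D$ one has $p(D)=4/\pi^2-1/8\approx 0.2803$ \cite{Hall}. Langford \cite{Lan} treated rectangles, and Drivas and Retakh \cite{DR} recently studied how large the probability can be when the points follow an arbitrary distribution.

\subsection{Hall's conjecture and earlier work}

In 1982, Hall \cite{Hall} evaluated $p$ for the unit ball $B\subset\R^n$ and conjectured that no convex region in $\R^n$ does better. Khan \cite{Khan} proved local versions of this. He showed that the ball is a local maximum in the $C^1$ topology for $n=2$ and $n=3$ (his Theorems 1 and 2). His main result is that the disk is a local maximum in the Hausdorff metric $d_H$ (his Theorem 3), and he expected this to be true in higher dimensions too. He also showed that very elongated planar regions cannot be maximizers (his Theorem 4). We know of no other proof of the local results.

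\subsection{The results}

A \emph{convex body} is a compact convex set with nonempty interior. Passing from a bounded convex domain to its closure affects neither $p$ nor $d_H$. Our main purpose is to give a simple proof of Khan's theorem.

\begin{theorem}\label{thm:disk}
There is an $\epsilon>0$ such that $p(S)<p(D)$ for every convex body $S\subset\R^2$ which is not a disk and satisfies $d_H(S,D)<\epsilon$.
\end{theorem}

Disks must be excluded, since $p$ is invariant under similarities. The same proof extends to all dimensions.

\begin{theorem}\label{thm:ball}
For each $n\ge2$ there is an $\epsilon>0$ such that $p(S)<p(B)$ for every convex body $S\subset\R^n$ which is not a ball and satisfies $d_H(S,B)<\epsilon$.
\end{theorem}

Bodies that are $C^1$-close are also Hausdorff close, so these statements contain Theorems 1--3 of \cite{Khan}. For completeness, we also prove his Theorem 4, with $401$ in place of $7688/15$.

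\begin{theorem}\label{thm:thin}
Let $S\subset\R^2$ be a convex body with perimeter $L$ and isoperimetric ratio $R=L^2/|S|$. Then $p(S)\le 384/R$. If $R\ge401$, then $p(S)<p(D)$.
\end{theorem}

We do not compute $\epsilon$, and we do not settle the global conjecture.

\subsection{The method and its sources}

The proof in \cite{Khan} positions $S$ by a degree argument, joins it to the disk by a homotopy, and compares $p$ with a barrier function. Its longest part is a H\"older estimate for the second derivative along the homotopy. That estimate requires differentiating the indicator of acuteness and controlling how the loci of right triangles meet the boundary of $S$.

In Section 2 we instead substitute $\one_S=\one_B+u$ into the triple integral that defines $p$. The term cubic in $u$ is trivially negligible. The other two terms involve only integrals over the fixed ball, and these come from a continuous kernel. The theorem then reduces to a gap between eigenvalues of that kernel, which in the plane are elementary Fourier coefficients. Section 3 proves the gap in every dimension, and Section 4 proves Theorem \ref{thm:thin}. Section 2 alone is a complete proof of Theorem \ref{thm:disk}.

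This kind of expansion is well known for other functionals. It descends from Fuglede's work on nearly spherical sets \cite{Fug}, and the form used here follows the stability proofs for the Riesz--Sobolev inequality by Christ \cite{Chr}, Frank and Lieb \cite{FL}, and Burchard and Chambers \cite{BC}. Our kernel on the sphere is Hall's. The signs of its Fourier coefficients in the plane were found by Khan, who also used translations to evaluate the radial derivative in Lemma \ref{lem:slope}; a similar identity appears in \cite{BC}. We prove all of these facts below. What we add is the observation that this scheme removes the analytic difficulty from Hall's local problem, together with the eigenvalue gap in all dimensions.

\section{The disk is a local maximum}

\begin{theorem*}
If a convex body $S\subset\R^2$ is sufficiently close to $D$ in the Hausdorff metric and is not a disk, then $p(S)<p(D)$.
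\end{theorem*}

The dimension plays no role until the last step, so we work in $\R^n$ with $n\ge 2$. We write $\Sigma$ for the unit sphere, $d\xi$ for its surface measure, $\|\cdot\|$ for the norm of $L^2(\Sigma)$, and $\omega_n=|B|$.

\subsection{The kernel}

Let $f(x,y,z)$ be $1$ if $x,y,z$ form an acute triangle and $0$ otherwise. This function is symmetric in its arguments and invariant under isometries. Put
\[
M(S)=\int_{S\times S\times S}f,\qquad A(x,y)=\int_B f(x,y,z)\,dz,\qquad \Phi(x)=\int_B A(x,y)\,dy,
\]
so that $p(S)=M(S)/|S|^3$.

For $x\neq y$, consider the open slab bounded by the hyperplanes through $x$ and $y$ perpendicular to $x-y$. The triangle is acute exactly when $z$ lies in this slab and outside the closed ball with diameter $xy$. It follows that \emph{$A$ is continuous on $\R^n\times\R^n$}. Off the diagonal this is dominated convergence, since two hyperplanes and a sphere have measure zero. On the diagonal it follows from $0\le A(x,y)\le\omega_{n-1}|x-y|$.

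By symmetry $\Phi$ is radial, and we write $\Phi(r)$ for its value at radius $r$. Likewise, for $\xi,\eta\in\Sigma$ the value $A(\xi,\eta)$ depends only on the angle $\theta\in[0,\pi]$ between $\xi$ and $\eta$, and we denote it by $A(\theta)$. Hence there are numbers $\lambda_k$ with
\begin{equation}\label{eq:eig}
\int_\Sigma A(\xi,\eta)Y(\eta)\,d\eta=\lambda_kY(\xi)
\end{equation}
for all spherical harmonics $Y$ of degree $k$. This is the Funk--Hecke theorem \cite[Chapter 2]{AH}. In the plane it just says that convolution multiplies $\cos k\theta$ and $\sin k\theta$ by $\lambda_k=2\int_0^\pi A(\theta)\cos k\theta\,d\theta$.

\subsection{Bodies near the ball}

Let $S$ be a convex body with $\delta=d_H(S,B)<1$. The symbols $o$ and $O$ refer to $\delta\to0$ and are uniform in $S$. Comparing support functions gives $(1-\delta)B\subset S\subset(1+\delta)B$, so the radial function $\rho$ of $S$ satisfies $|\rho-1|\le\delta$. Set
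\[
u=\one_S-\one_B,\qquad g=\frac{\rho^n-1}{n},\qquad m=\int_{\R^n}|u|=\int_\Sigma|g|.
\]
Then $m=O(\delta)$, and $m=O(\|g\|)$ by Cauchy--Schwarz. In polar coordinates,
\begin{equation}\label{eq:polar}
\int_{\R^n}u\psi=\int_\Sigma\int_1^{\rho(\xi)}\psi(r\xi)\,r^{n-1}\,dr\,d\xi .
\end{equation}
If $\psi$ is a fixed continuous function, replacing $\psi(r\xi)$ by $\psi(\xi)$ changes it by $o(1)$, uniformly on the shell $|r-1|\le\delta$. Therefore
\begin{equation}\label{eq:flat}
\int_{\R^n}u\psi=\int_\Sigma g\psi+o(m).
\end{equation}

\begin{lemma}[The slope of $\Phi$]\label{lem:slope}
The function $\Phi(r)$ is differentiable at $r=1$, and $\Phi'(1)=-2\lambda_1$.
\end{lemma}

\begin{proof}
Fix $e\in\Sigma$ and take $S=B-\tau e$. Then $\delta=|\tau|$ and $g(\xi)=-\tau\,e\cdot\xi+O(\tau^2)$. Translating the triangle and then writing $\one_S=\one_B+u$, we get
\[
\Phi(1+\tau)=\int_S\int_S f(e,y,z)\,dy\,dz=\Phi(1)+2\int u(y)A(e,y)\,dy+O(m^2).
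\]
By \eqref{eq:flat}, the last integral is $-\tau\int_\Sigma A(e,\xi)\,(e\cdot\xi)\,d\xi+o(|\tau|)$. Since $e\cdot\xi$ is a harmonic of degree one, \eqref{eq:eig} shows that this equals $-\lambda_1\tau+o(|\tau|)$.
\end{proof}

\subsection{Expanding the mass of acute triangles}

\begin{lemma}[A gap suffices]\label{lem:gap}
Suppose that for some $\gamma>0$,
\begin{equation}\label{eq:gap}
\lambda_k\le\lambda_1-\gamma\qquad\text{for all }k\ge2 .
\end{equation}
Then $p(S)<p(B)$ whenever $\delta$ is small enough and $S$ is not a ball.
\end{lemma}

\begin{proof}
The volume and centroid of $S$ differ from those of $B$ by $O(\delta)$. After a translation and a dilation, which preserve $p$ and keep $S$ within $O(\delta)$ of $B$, we may assume that $\int u=0$ and $\int u(x)\,x\,dx=0$. Let $g=\sum_k g_k$ be the expansion of $g$ in spherical harmonics. The first condition says that $g_0=0$. The second, with \eqref{eq:flat} applied to the coordinate functions, gives $\|g_1\|=o(m)=o(\|g\|)$.

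Substituting $\one_S=\one_B+u$ and using the symmetry of $f$, we obtain the identity
\[
M(S)-M(B)=3\int u\,\Phi+3\iint A(x,y)\,u(x)u(y)+\iiint f(x,y,z)\,u(x)u(y)u(z).
\]
We treat the three integrals in turn.

\emph{The linear term.} Since $\int u=0$, we may replace $\Phi$ by $\Phi-\Phi(1)$. In the variable $v=(r^n-1)/n$, Lemma \ref{lem:slope} reads $\Phi(r)-\Phi(1)=(-2\lambda_1+o(1))\,v$. So \eqref{eq:polar} gives
\[
\int u\,\Phi=\int_\Sigma\int_0^{g(\xi)}(-2\lambda_1+o(1))\,v\,dv\,d\xi=-\lambda_1\|g\|^2+o(\|g\|^2).
\]

\emph{The quadratic term.} By uniform continuity, replacing $A(x,y)$ by $A(x/|x|,y/|y|)$ costs $o(m^2)$. Applying \eqref{eq:polar} in each variable and then \eqref{eq:eig}, we find that this term is
\[
\int_\Sigma\int_\Sigma A(\xi,\eta)g(\xi)g(\eta)\,d\xi\,d\eta+o(m^2)=\sum_{k}\lambda_k\|g_k\|^2+o(\|g\|^2).
\]

\emph{The cubic term.} Its absolute value is at most $m^3=o(\|g\|^2)$.

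Adding up, and using $\sum_{k\ge2}\|g_k\|^2=(1-o(1))\|g\|^2$, we conclude that
\[
M(S)-M(B)=3\sum_{k\ge2}(\lambda_k-\lambda_1)\|g_k\|^2+o(\|g\|^2)\le(-3\gamma+o(1))\,\|g\|^2 .
\]
For small $\delta$ this is negative unless $g=0$, that is, unless $S=B$. As $|S|=|B|$, the lemma follows.
\end{proof}

\subsection{Computing the kernel}

\begin{lemma}[The kernel on the sphere]\label{lem:kernel}
For $0\le\theta\le\pi$,
\begin{equation}\label{eq:A}
A(\theta)=\omega_{n-1}\int_0^{\theta/2}\bigl(2\cos^n\phi-\sin^n\phi\bigr)\,d\phi-\frac{\omega_n}{2}\sin^n\frac\theta2 .
\end{equation}
\end{lemma}

\begin{proof}
By continuity we may assume $0<\theta<\pi$. The slab of $\xi,\eta\in\Sigma$ is symmetric about the origin and has half-width $\sin(\theta/2)$. Slicing parallel to its faces shows that it meets $B$ in volume $2\omega_{n-1}\int_0^{\theta/2}\cos^n\phi\,d\phi$.

The ball $C$ with diameter $\xi\eta$ lies in the closed slab, so we must subtract $|B\cap C|$. With $c=(\xi+\eta)/2$, we have
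\[
C=\{z:\ |z|^2-1\le2c\cdot(z-c)\}.
\]
On the side $c\cdot(z-c)\le0$, every point of $C$ lies in $B$. On the other side, every point of $B$ lies in $C$. Thus $B\cap C$ consists of half of $C$ and a cap of $B$ of angular radius $\theta/2$. These have volumes $\frac12\omega_n\sin^n(\theta/2)$ and $\omega_{n-1}\int_0^{\theta/2}\sin^n\phi\,d\phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:disk}]
For $n=2$, formula \eqref{eq:A} becomes
\[
A(\theta)=\frac\theta2+\frac32\sin\theta-\frac\pi4(1-\cos\theta).
\]
Integrating against $2\cos k\theta$ over $[0,\pi]$ gives
\[
\lambda_1=\frac{\pi^2}{4}-2,\qquad
\lambda_k=-\frac{6}{k^2-1}\quad(k\ge2\text{ even}),\qquad
\lambda_k=-\frac{2}{k^2}\quad(k\ge3\text{ odd}).
\]
So \eqref{eq:gap} holds with $\gamma=\pi^2/4-2>0$, and Lemma \ref{lem:gap} applies.
\end{proof}

\section{The ball is a local maximum in every dimension}

\begin{theorem*}
If a convex body $S\subset\R^n$, $n\ge2$, is sufficiently close to $B$ in the Hausdorff metric and is not a ball, then $p(S)<p(B)$.
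\end{theorem*}

By Lemma \ref{lem:gap}, only \eqref{eq:gap} remains to be proved. We split $A$ into a part whose eigenvalues are explicit and a part whose eigenvalues have a favorable sign.

\subsection{Splitting the kernel}

Put $t=\cos\theta$ and write \eqref{eq:A} as $A=U(t)-W(t)$, where $U(t)=-\frac{\omega_n}{2}\bigl(\frac{1-t}{2}\bigr)^{n/2}$ and $-W$ is the integral term. Differentiation gives
\[
W'(t)=\frac{\omega_{n-1}}2\bigl(2h(t)-h(-t)\bigr),\qquad h(t)=\Bigl(\frac{1+t}2\Bigr)^{n/2}\frac1{\sqrt{1-t^2}} .
\]

Let $b=(n-1)/2$ and $(b)_k=b(b+1)\cdots(b+k-1)$. For $F$ continuous on $[-1,1]$, the Funk--Hecke theorem and Rodrigues' formula \cite[Chapter 2]{AH} say that the kernel $F(\xi\cdot\eta)$ acts on harmonics of degree $k$ as multiplication by
\[
\lambda_k[F]=\frac{(-1)^k|\mathbb S^{n-2}|}{2^k(b)_k}\int_{-1}^1F(t)\,\frac{d^k}{dt^k}(1-t^2)^{k+b-1}\,dt .
\]
Both $F=U$ and $F=W$ are smooth on $(-1,1)$ and satisfy $F^{(j)}(t)=O((1-t^2)^{-j})$ as $t\to\pm1$, for each $j\ge0$. We may therefore integrate by parts $k$ times. The boundary terms are $O((1-t^2)^b)$ and vanish, leaving
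\begin{equation}\label{eq:rod}
\lambda_k[F]=\frac{|\mathbb S^{n-2}|}{2^k(b)_k}\int_{-1}^1F^{(k)}(t)\,(1-t^2)^{k+b-1}\,dt .
\end{equation}
Write $\mu_k=\lambda_k[U]$ and $\nu_k=\lambda_k[W]$, so that $\lambda_k=\mu_k-\nu_k$.

\subsection{Comparing the eigenvalues}

\begin{lemma}[Three inequalities]\label{lem:three}
For every $n\ge2$ the following hold.
\begin{enumerate}
\item $\nu_k\ge0$ for all $k\ge1$.
\item $\mu_1>0$, and $\mu_k\le\mu_1/9$ for all $k\ge2$.
\item $\nu_1\le 8\mu_1/\pi^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We use the classical link between nonnegative Taylor coefficients and positive definite kernels (compare \cite{Sch}). Up to a positive constant, $h(t)$ equals $(1+t)^{n/2}(1-t^2)^{-1/2}$ for even $n$ and $(1+t)^{(n-1)/2}(1-t)^{-1/2}$ for odd $n$. In both cases it is given on $(-1,1)$ by a power series with nonnegative coefficients. The same is then true of $2h(t)-h(-t)$, and hence of $W^{(k)}$ for $k\ge1$. In particular the even part of $W^{(k)}$ is nonnegative, and only the even part contributes to \eqref{eq:rod}.

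(2) The $k$-th derivative of $(1-t)^{n/2}$ is $(-n/2)_k(1-t)^{n/2-k}$. So for $F=U$ the integral in \eqref{eq:rod} is a beta integral, and $\mu_k=\mu_0\,(-n/2)_k/(3n/2-1)_k$ with $\mu_0<0$. Equivalently,
\[
\mu_{k+1}=\frac{2k-n}{2k+3n-2}\,\mu_k .
\]
The factor is negative for $k=0$, so $\mu_1>0$. For $k=1$ it lies in $[-\frac13,0]$, so $-\mu_1/3\le\mu_2\le0$. Its absolute value is at most $\frac13$ for $k=2$, and at most $1$ for every $k$. Thus $|\mu_k|\le\mu_1/9$ for $k\ge3$.

(3) Apply \eqref{eq:rod} with $k=1$. As the weight is even, we may replace $W'(t)$ by $\frac12\omega_{n-1}h(-t)$. With $s=(1-t)/2$, the weight is a constant times $s^b(1-s)^b$, and
\[
\frac{\omega_{n-1}}2h(-t)=\frac{\omega_{n-1}}4s^{b}(1-s)^{-1/2},\qquad U'(t)=\frac{n\omega_n}8s^{n/2-1}.
\]
Using the beta function $\mathrm B$ and the formula $\omega_n=\pi^{n/2}/\Gamma(\frac n2+1)$, we get
\[
q_n:=\frac{\nu_1}{\mu_1}=\frac{2\omega_{n-1}}{n\omega_n}\cdot\frac{\mathrm B(n,\frac n2)}{\mathrm B(n-\frac12,\frac{n+1}2)}
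=\frac{\Gamma(\frac n2)^2\,\Gamma(n)}{\sqrt\pi\;\Gamma(\frac{n+1}2)^2\,\Gamma(n-\frac12)} .
\]
Hence $q_2=8/\pi^2$, $q_3=2/3<8/\pi^2$, and
\[
\frac{q_{n+2}}{q_n}=\frac{n^3}{(n+1)(n^2-\frac14)}<1 . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ball}]
For $k\ge2$, Lemma \ref{lem:three} gives
\[
\lambda_1-\lambda_k=\mu_1-\nu_1-\mu_k+\nu_k\ge\Bigl(\frac89-\frac8{\pi^2}\Bigr)\mu_1 .
\]
The right side does not depend on $k$, and it is positive because $\pi>3$. This is \eqref{eq:gap}.
\end{proof}

\section{Elongated regions produce few acute triangles}

This section is independent of the previous two. As in \cite{Khan}, the idea is that three well separated points of a thin region form an obtuse triangle. A union bound replaces the partition used there.

\begin{theorem*}
A planar convex body $S$ with isoperimetric ratio $R$ satisfies $p(S)\le384/R$, and $p(S)<p(D)$ if $R\ge401$.
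\end{theorem*}

\begin{proof}
Rotate $S$ so that a longest chord, of length $d$, is horizontal. Let $w\le d$ be the vertical width of $S$. Since $S$ lies in a $d\times w$ rectangle, $L\le2(d+w)$. Joining the chord to a highest and a lowest point of $S$ shows that $|S|\ge dw/2$. So $\tau=w^2/|S|$ is at most $2$, and
\begin{equation}\label{eq:R}
R\le\frac{4}{|S|}\Bigl(\frac{2|S|}{w}+w\Bigr)^2=\frac{4(2+\tau)^2}{\tau}\le\frac{64}\tau .
\end{equation}

Suppose that the horizontal coordinates of three points of $S$ differ pairwise by more than $w$. Then the two edge vectors at the middle point have inner product less than $-w^2+w^2=0$, so the triangle is not acute. The horizontal coordinate of a uniform point has density at most $w/|S|$, so a given pair of these coordinates is within $w$ with probability at most $2\tau$. Therefore $p(S)\le6\tau\le384/R$.

Finally, if $p(S)\ge p(D)$, then $6\tau\ge 4/\pi^2-1/8>1/4$, so $\tau>1/24$. The function $(2+\tau)^2/\tau$ decreases on $(0,2]$, and \eqref{eq:R} gives $R<2401/6<401$.
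\end{proof}

\end{document}
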